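\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}

\title{Sharp bounds on the number of forest-free orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(n,H)$ be the largest number of orientations of an $n$-vertex graph that avoid a given oriented graph $H$. Addressing a problem of Erd\H os, Buci\'c, Janzer and Sudakov proved that when $H$ is a forest, $\log D(n,H)$ has order $n$ or $n\log n$. We find the leading constant, showing that $\log D(n,H)=c(H)\,n\log n+O(n\log\log n)$ for every oriented forest $H$, where $c(H)$ is a computable rational number. The error term is best possible in general. When $c(H)=0$ and $H$ has $k$ vertices, we prove that $D(n,H)\le 2^{Ckn}$ for an absolute constant $C$. For the directed path with $k$ edges we obtain the asymptotically optimal exponent $(1/2+o_k(1))kn$. This resolves three problems left open by Buci\'c, Janzer and Sudakov.
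\end{abstract}

\section{Introduction}

In how many ways can the edges of a graph be oriented without creating a copy of a fixed oriented graph $H$? In 1974, Erd\H os \cite{Erdos} asked for the maximum of this number over all graphs with $n$ vertices, which is denoted by $D(n,H)$. If $F$ is the underlying graph of $H$ and $\ex(n,F)$ is its Tur\'an number, then orienting an extremal $F$-free graph arbitrarily shows that $D(n,H)\ge 2^{\ex(n,F)}$. For large $n$ this is an equality for tournaments, by a theorem of Alon and Yuster \cite{AY} (see also \cite{ABM}), and for odd cycles, by a theorem of Buci\'c, Janzer and Sudakov \cite{BJS}. Sheats \cite{Sheats} has since treated further non-bipartite graphs. In the other direction, Kozma and Moran \cite{KM} showed that $D(n,H)$ is at most the number of $F$-free graphs on $n$ labelled vertices, which leads to good estimates when $F$ has a cycle.

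Forests behave differently, as here even the order of magnitude of $\log D(n,H)$ depends on the orientation. For $d\ge1$, say that an oriented forest is \emph{$d$-almost antidirected} if its vertices can be split into independent sets $A$ and $B$ so that all in-degrees in $A$ and all out-degrees in $B$ are at most $d$. The main result of \cite{BJS} is the following dichotomy.

\begin{theorem}[Buci\'c--Janzer--Sudakov]\label{thm:BJS}
For an oriented forest $H$ with at least two edges, $\log D(n,H)$ is $\Theta_H(n)$ if $H$ is $1$-almost antidirected, and $\Theta_H(n\log n)$ if it is not.
\end{theorem}

In both cases the dependence on $H$ was left open, even up to an absolute constant factor, and we know of no later progress on it. In the second case, an observation of Alon recorded in \cite{BJS} gives the upper bound $O(\Delta n\log n)$, where $\Delta$ is the maximum degree of $H$. This has the right order for some forests only. Our main result is an asymptotic formula which holds for all of them. Its leading constant is the answer to a Tur\'an-type problem for the following maps.

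\begin{definition*}
Let $H$ be an oriented forest, let $T$ be an oriented graph, and let $\varphi$ be a homomorphism from the underlying graph of $H$ to that of $T$. An edge $u\to w$ of $H$ is \emph{forward} if $\varphi(u)\to\varphi(w)$ in $T$, and \emph{backward} otherwise. We call $\varphi$ a \emph{folding} if any two backward edges with a common vertex have different images. Set
$$c(H)=\sup\left\{\frac{e(T)}{v(T)}:\ H\text{ has no folding into }T\right\}.$$
\end{definition*}

\begin{theorem}\label{thm:main}
Let $H$ be an oriented forest with at least one edge. Then $c(H)$ is a rational number which can be computed from $H$, and
$$\log D(n,H)=c(H)\,n\log n+O_H(n\log\log n).$$
\end{theorem}

We show in Section \ref{sec:remarks} that the error term cannot be improved in general. As an illustration, take the path $Q=\bullet\leftarrow\bullet\to\bullet\to\bullet\leftarrow\bullet$ considered in \cite{BJS}. It folds into every orientation of the two-edge path but not into a matching, so $D(n,Q)=n^{(1/2+o(1))n}$. In general, $c(H)$ can be read off from the degrees of $H$ up to a factor of four.

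\begin{proposition}\label{prop:degrees}
Let $H$ be an oriented forest with at least one edge, and let $d\ge1$ be minimal such that $H$ is $d$-almost antidirected. Then
$$\frac{d-1}{2}\le c(H)\le 2(d-1),$$
and neither bound can be improved for any $d$.
\end{proposition}

In particular, $c(H)=0$ exactly when $H$ is $1$-almost antidirected. For trees of this kind, Buci\'c, Janzer and Sudakov raised the possibility that $D(n,H)\le 2^{C\ex(n,F)}$ for an absolute constant $C$ and all large $n$. Our second result confirms this.

\begin{theorem}\label{thm:linear}
There is an absolute constant $C$ such that, for every $n$ and every $1$-almost antidirected forest $H$ with $k$ vertices and at least one edge,
$$D(n,H)\le 2^{Ckn}.$$
\end{theorem}

Indeed, if $H$ is a tree and $n\ge k\ge3$, then disjoint copies of $K_{k-1}$ show that $\ex(n,F)\ge kn/12$. So Theorem \ref{thm:linear} is tight up to the value of $C$ for every such tree.

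A bound of this form was known for the directed path $P_k$ with $k$ edges. It is proved in \cite{BJS} that $\log D(n,P_k)\le(2+o_k(1))kn$, while disjoint copies of $K_k$ give the lower bound $(k-1)n/2$ when $k$ divides $n$. The same paper proposes the problem of replacing the constant $2$ by $1/2$, which we solve.

\begin{theorem}\label{thm:path}
For every $\eps>0$ there is $k_0$ such that, for all $k\ge k_0$ and all $n$,
$$D(n,P_k)\le 2^{(1/2+\eps)kn}.$$
\end{theorem}

\textbf{Notation.} Logarithms are to base $2$. Oriented graphs have no loops and at most one edge between any two vertices. Degrees, walks and paths refer to the underlying graph unless a direction is specified. We often use that a set of size $N$ has at most $(eN/j)^j$ subsets of size at most $j$, for $0<j\le N$. If $H$ is a rooted tree, then $H_w$ is the subtree formed by $w$ and its descendants. If $w$ is not the root, then $H_w^+$ is $H_w$ together with the parent of $w$ and the edge joining it to $w$.

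\section{Counting forest-free orientations}

\subsection{Two reductions}

A forest folds into $T$ if and only if each of its components does. Hence $c(H)$ is the largest value of $c$ on a component of $H$ with at least one edge. By the next lemma, it is enough to prove Theorems \ref{thm:main} and \ref{thm:linear} for trees (the latter theorem is trivial for $n<k$).

\begin{lemma}\label{lem:components}
Let $H$ be an oriented forest on $k\le n$ vertices, and let $H_1,\dots,H_m$, where $m\ge1$, be its components with at least one edge. Then
$$\max_i D(n,H_i)\le D(n,H)\le 2^{(k+1)n}\sum_i D(n,H_i).$$
\end{lemma}

\begin{proof}
The first inequality is clear. Given an $H$-free orientation of an $n$-vertex graph, look greedily for disjoint copies of $H_1,H_2,\dots$. This fails at some $H_i$, after using a set $Z$ of fewer than $k$ vertices. There are at most $2^n$ choices for $Z$ and at most $2^{kn}$ orientations of the edges meeting $Z$. The other edges form an $H_i$-free orientation of a graph determined by $Z$.
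\end{proof}

Next we show that each $H$-free orientation is close to one of a few reference orientations. The proof iterates the leaf-removal step used in \cite{BJS}.

\begin{lemma}\label{lem:base}
Let $H$ be an oriented tree on $k\ge2$ vertices and let $G$ be an $n$-vertex graph. There is a family of at most $k^n$ orientations of $G$ such that every $H$-free orientation $D$ of $G$ differs from some member $D_0$ of the family in at most $kn$ edges.
\end{lemma}

\begin{proof}
Fix trees $H=H^{(k)}\supset\dots\supset H^{(1)}$, each obtained from the previous one by deleting a leaf. Put $W_k=V(G)$ and do the following for $i=k,\dots,2$. If the edge deleted from $H^{(i)}$ points towards the deleted leaf, let $V_i$ be the set of vertices of out-degree less than $k$ in $D[W_i]$. Otherwise use in-degrees. Put $W_{i-1}=W_i\setminus V_i$. A copy of $H^{(i-1)}$ in $D[W_{i-1}]$ extends to a copy of $H^{(i)}$ in $D[W_i]$. Hence $D[W_i]$ is $H^{(i)}$-free for all $i$, so $W_1=\emptyset$ and $V_2,\dots,V_k$ partition $V(G)$.

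In $D_0$, direct the edges between $V_i$ and $W_{i-1}$ towards $V_i$ if out-degrees were used in step $i$, and away from $V_i$ otherwise. Inside each $V_i$, follow an orientation of $G$ fixed in advance. Then $D_0$ is determined by the partition. Among the edges of $G[W_i]$ meeting $V_i$, it differs from $D$ in at most $k|V_i|$. Summing over $i$ finishes the proof.
\end{proof}

Given $D$ and $D_0$, we call an edge \emph{reversed} if they disagree on it, and \emph{kept} otherwise. We write $R$ for the spanning subgraph of $D_0$ formed by the reversed edges. Thus $e(R)\le kn$, and $D$ is determined by $D_0$ and $R$.

\subsection{The constant $c(H)$}

In this subsection we study $c(H)$ and prove the lower bound in Theorem \ref{thm:main}. We use the standard \emph{split graph} of an oriented graph, which has two copies $v^+,v^-$ of each vertex $v$ and an edge $u^+v^-$ for each edge $u\to v$.

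\begin{proof}[Proof of Proposition \ref{prop:degrees}]
For the lower bound we may assume that $d\ge2$. Let $T$ be $K_{d-1,d-1}$ directed from one side to the other. Given a folding into $T$, the preimages of the two sides would show that $H$ is $(d-1)$-almost antidirected. So $c(H)\ge(d-1)/2$.

If $e(T)>2(d-1)v(T)$, then repeatedly deleting vertices of degree less than $d$ from the split graph of $T$ leaves a non-empty graph of minimum degree at least $d$. Let $A,B$ witness that $H$ is $d$-almost antidirected. Each vertex of $H$ meets at most $d$ edges directed from $B$ to $A$. So we can greedily find a homomorphism from $H$ to this subgraph which sends $A$ to positive copies, sends $B$ to negative copies, and gives different images to adjacent edges directed from $B$ to $A$. This yields a folding into $T$, so $c(H)\le2(d-1)$.

Now let $H$ be the star whose centre has in-degree and out-degree $d$. It folds into any $T$ with a vertex $v$ of degree at least $d$: we use only forward edges if $v$ is neither a source nor a sink, and $d$ backward edges otherwise. So $c(H)=(d-1)/2$.

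Finally, let $s\ge d\ge2$. Take a tree $H$ with bipartition $A,B$ and adjacent vertices $a\in A$, $b\in B$, in which $a$, $b$ and their neighbours are \emph{full} and all other vertices are leaves. Here a full vertex of $A$ has in-degree $d$ and out-degree $s+1$, and a full vertex of $B$ has out-degree $d$ and in-degree $s+1$. This tree is $d$-almost but not $(d-1)$-almost antidirected. Let $T$ have parts $V_1,V_2,V_3$ of sizes $d-1,s,d-1$, with all edges from $V_1$ to $V_2$ and from $V_2$ to $V_3$. A folding cannot send a full vertex of $A$ to $V_3$, or a full vertex of $B$ to $V_1$. One of $a,b$ goes to $V_2$, by symmetry $a$. Its $d$ in-neighbours then go to distinct vertices of $V_3$, which is impossible. So $c(H)\ge 2(d-1)s/(s+2d-2)$, which tends to $2(d-1)$ as $s\to\infty$.
\end{proof}

The next lemma shows that $c(H)$ is the value of a finite linear program, and that small graphs come close to attaining it.

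\begin{lemma}\label{lem:LP}
Let $H$ be an oriented tree on $k\ge2$ vertices. Then $c(H)$ is rational and computable. Moreover, for every integer $m\ge1$ there is an oriented graph $T$, into which $H$ does not fold, with $v(T)=O_H(m^2)$ and $e(T)/v(T)\ge c(H)-O_H(1/m)$.
\end{lemma}

\begin{proof}
Root $H$ at $r$. A \emph{label} is a triple $\gamma=(\sigma,X,X')$ with $\sigma\in\{+,-\}$ and $X,X'\subseteq V(H)\setminus\{r\}$. Its \emph{mate} is $\bar\gamma=(-\sigma,X',X)$. A \emph{labelling} of $T$ gives a label to each half-edge $(v,e)$, where $v$ is an end of $e$, so that $\sigma=+$ exactly when $e$ leaves $v$, and the two halves of each edge get mates.

A \emph{placement} of $u\in V(H)$ at a vertex $v$ of a labelled graph is a map from the edges at $u$ to the half-edges at $v$ with two properties. First, the edge joining $u$ to a child $w$ goes to a half-edge with $w\in X$. Second, no half-edge receives two edges which disagree with it, where an edge leaving $u$ disagrees with the sign $-$ and an edge entering $u$ disagrees with the sign $+$. Call $v$ \emph{safe} if $r$ has no placement at $v$ and, in every placement of a vertex $u\ne r$ at $v$, the edge joining $u$ to its parent goes to a half-edge with $u\in X'$.

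\medskip
\noindent\emph{Claim.} $H$ does not fold into $T$ if and only if $T$ has a labelling in which all vertices are safe.

\medskip
\noindent\emph{Proof of Claim.} Suppose that there is no folding. For an edge $e$ with ends $v,y$, let $X(v,e)$ be the set of $w$ for which some folding of $H_w^+$ sends $w$ to $y$ and its parent to $v$. Let $X'(v,e)=X(y,e)$. Given a placement of $u$ at $v$, we can glue together the corresponding foldings of $H_w^+$ for the children $w$ of $u$. For $u=r$ this would give a folding of $H$. For $u\ne r$, with the parent edge placed on $(v,e)$, it gives a folding of $H_u^+$ which shows that $u\in X'(v,e)$. So $v$ is safe.

Conversely, suppose that all vertices are safe and that $\varphi$ is a folding. By induction from the leaves, $\varphi$ induces a placement of each $u$ at $\varphi(u)$. Indeed, let $w$ be a child of $u$ and let $e$ be the image of the edge joining them. As $\varphi(w)$ is safe, $w\in X'(\varphi(w),e)=X(\varphi(u),e)$. Taking $u=r$ gives a contradiction. $\Box$

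\medskip
The \emph{profile} of a vertex is the vector counting its half-edges with each label. Safety depends only on the profile and is preserved when entries decrease. Since a placement uses fewer than $k$ half-edges, a profile is safe if and only if it is safe after all entries are truncated at $k$. Let $\mathcal A$ be the finite set of safe profiles with entries at most $k$. Write $\mathbf 1_\gamma$ for the unit vector of $\gamma$, and let $\mathcal L$ be the set of labels $\gamma$ for which $k\mathbf 1_\gamma$ is safe. Both sets can be computed. Consider the linear program of maximising $\frac12\sum_\gamma z_\gamma$ subject to
$$z=\sum_{a\in\mathcal A}\lambda_a a+\sum_{\gamma\in\mathcal L}\mu_\gamma\mathbf 1_\gamma,\qquad \lambda,\mu\ge0,\qquad \sum_{a\in\mathcal A}\lambda_a=1,\qquad z_\gamma=z_{\bar\gamma}\text{ for all }\gamma.$$
If $H$ does not fold into $T$, then the labelling from the claim gives a feasible point of value $e(T)/v(T)$. Here $\lambda$ is the distribution of the truncated profiles, and $\mu$ is the average of the vectors lost in truncation.

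Conversely, fix a rational feasible point with value $c'$ and common denominator $q$. Take $qm\lambda_a$ vertices of profile $a$ for each $a\in\mathcal A$, and $q\mu_\gamma$ vertices of profile $m\mathbf 1_\gamma$ for each $\gamma\in\mathcal L$. All these profiles are safe. There are $qmz_\gamma$ half-edges labelled $\gamma$, so the half-edges can be paired into mates. We obtain a directed multigraph, possibly with loops, with $qm+O(1)$ vertices and $M=qmc'$ edges. Replace each vertex $v$ by vertices $(v,s)$ for $s\in\mathbb Z_{2M+1}$. For $1\le j\le M$, replace the $j$th edge $v\to y$ by the edges $(v,s)\to(y,s+j)$, keeping its labels. As $\pm1,\dots,\pm M$ are distinct and non-zero in $\mathbb Z_{2M+1}$, the result is an oriented graph. It has $O(m^2)$ vertices, all safe, and its ratio of edges to vertices is $c'-O(1/m)$.

Letting $m\to\infty$ gives $c'\le c(H)$. Rational points are dense in the feasible region, so the value of the program is $c(H)$. This is finite by Proposition \ref{prop:degrees}, and is therefore attained at a rational point. Applying the construction to that point completes the proof.
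\end{proof}

The following construction appears in \cite{BJS} in the case where $T$ is a single edge.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $H$ be a tree and take $T$ from Lemma \ref{lem:LP} with $m=\lceil\log n\rceil$. Replace each vertex of $T$ by $t=\lfloor n/v(T)\rfloor$ vertices and each edge by a copy of $K_{t,t}$ with the same direction, and add isolated vertices to reach $n$. In each $K_{t,t}$, reverse a perfect matching. Two reversed edges with a common vertex lie over different edges of $T$, so a copy of $H$ would project to a folding. Hence
$$\log D(n,H)\ge e(T)\log t!\ge e(T)\,t\log(t/e)\ge c(H)\,n\log n-O_H(n\log\log n).\qedhere$$
\end{proof}

\subsection{General trees}

We now prove the upper bound in Theorem \ref{thm:main}. Let $H$ be a rooted oriented tree on $k\ge2$ vertices and let $G$ be a graph on a set $V$ of $n$ vertices, where $n$ is large. Implicit constants in this subsection may depend on $H$. Let $D$ be an $H$-free orientation of $G$, with $D_0$ and $R$ given by Lemma \ref{lem:base}.

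Here is the idea. Naming a reversed edge costs about $\log n$ bits, but only $O(\log\log n)$ bits if it belongs to a short list of candidates computed from the edges already known. We pay the full price for a minimal subgraph $T\subseteq R$ from which the rest can be recovered in this way. The candidates are chosen so that any folding of $H$ into $T$ yields a copy of $H$ in $D$, which forces $e(T)\le c(H)n$.

Put $L=\lceil\log n\rceil$. A vertex is \emph{heavy} if its degree in $R$ exceeds $L$, and \emph{light} otherwise. There are at most $2kn/L$ heavy vertices.

Let $w$ be a vertex of $H$ with parent $u$. Call $v\in V$ \emph{$w$-blocked} if there is a set $Z$ with $v\in Z$ and $|Z|\le k-v(H_w)$ such that every copy of $H_w^+$ in $D$ with $u$ at $v$ meets $Z\setminus\{v\}$. For each $w$-blocked $v$, fix such a set $Z_w(v)$. Let $N_w(v)$ be the out-neighbourhood of $v$ in $D_0$ if $u\to w$, and its in-neighbourhood in $D_0$ otherwise. Let $Y_w(v)$ be the set of $y\in N_w(v)\setminus Z_w(v)$ for which $vy$ is kept. Such an edge has the same direction in $D$ as the edge between $u$ and $w$, so
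\begin{equation}\label{eq:block}
\text{if }y\in Y_w(v),\text{ then every copy of }H_w\text{ in }D\text{ with }w\text{ at }y\text{ meets }Z_w(v).
\end{equation}

For each $w$, select $w$-blocked vertices $v_1,v_2,\dots$ for as long as possible, subject to each $Y_w(v_i)$ having at least $L$ elements outside $\bigcup_{j<i}Y_w(v_j)$. At most $n/L$ vertices are selected. Put $Y_w=\bigcup_iY_w(v_i)$, and let $E_w$ be the set of edges $vy$ such that $v$ is $w$-blocked and $y\in N_w(v)\setminus Y_w$. For such an edge, either $vy$ is reversed, or $y\in Z_w(v)$, or $y$ is one of the fewer than $L$ elements of $Y_w(v)\setminus Y_w$. Hence $|E_w|\le(L+2k)n$.

Next, give each $y\in V$ a list $\Lambda(y)\subseteq V$. It consists of $y$ and, for every non-root $w$, the elements of the following sets:
\begin{itemize}
\item if $y$ is heavy and $w$-blocked, the set $Z_w(y)$;
\item if $y$ is light, the sets $Z_w(v_i)$ for the first $L+1$ indices $i$ with $y\in N_w(v_i)\setminus Z_w(v_i)$ (or for all such indices, if there are fewer).
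\end{itemize}
Thus $|\Lambda(y)|=O(L)$. A light vertex meets at most $L$ reversed edges, so
\begin{equation}\label{eq:list}
\text{if }y\in Y_w\text{ is light, then }y\in Y_w(v_i)\text{ and }Z_w(v_i)\subseteq\Lambda(y)\text{ for some }i.
\end{equation}

The \emph{signature} of $D$ consists of $D_0$, the set of heavy vertices and, for each $w$, the set of $w$-blocked vertices, the set $Y_w$, the selected sequence, and the sets $Z_w(v)$ for those $w$-blocked $v$ which are heavy or selected. Besides $D_0$, this amounts to $O(1)$ subsets of $V$ and a sequence of $O(n/L)$ sets of size at most $k$. So there are $2^{O(n)}$ possible signatures. The signature determines all the sets $E_w$ and $\Lambda(y)$.

A spanning subgraph $R'\subseteq R$ \emph{predicts} an edge $xz$ of $G$ if this edge lies in some $E_w$, or if $R'$ contains a path $x_0x_1\dots x_j$ with $0\le j\le k$ such that $x_j=x$, the vertices $x_1,\dots,x_j$ are light and $z\in\Lambda(x_0)$. We say that $R'$ \emph{generates} $R$ if $R$ can be obtained from $R'$ by repeatedly adding an edge predicted by the current graph. Let $T$ be a minimal spanning subgraph of $R$ which generates $R$. Then no edge $e$ of $T$ is predicted by $T-e$. In particular, $T$ has no edge in any $E_w$.

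\begin{lemma}\label{lem:walk}
Let $x_0x_1\dots x_j$, where $1\le j\le k$, be a walk in $T$ in which consecutive edges are different and $x_1,\dots,x_{j-1}$ are light. Then $x_j\notin\Lambda(x_0)$, and in particular $x_j\ne x_0$.
\end{lemma}

\begin{proof}
In a shortest counterexample, $x_0,\dots,x_{j-1}$ are distinct. The last edge $e$ of the walk is not on the path they form, so $e$ is predicted by $T-e$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:nofold}
$H$ does not fold into $T$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is a folding. The edges of $T$ are reversed, so the image of a backward edge has the correct direction in $D$. Call a child $w$ of $u$ \emph{tied} if the edge between them is backward and $\varphi(u)$ is light, and \emph{loose} otherwise. Recursively, let $K_u$ be the union of $\{u\}$ and the sets $K_w$ for the tied children $w$ of $u$. Then:
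\begin{itemize}
\item[(a)] if $a,b\in K_u$ are distinct, then $\varphi(b)\notin\Lambda(\varphi(a))$, so $\varphi$ is injective on $K_u$;
\item[(b)] if $u$ is joined to a child $w$ by a backward edge, then $\varphi(K_w)$ is disjoint from $\Lambda(\varphi(u))$.
\end{itemize}
Both statements follow from Lemma \ref{lem:walk}. Indeed, the relevant path in $H$ consists of backward edges, so consecutive edges have different images. Each of its internal vertices has a tied child, and hence a light image.

We prove the following statement by induction from the leaves. For the root and $S=\emptyset$, it contradicts the assumption that $D$ is $H$-free.
\begin{quote}
If $S\subseteq V\setminus\varphi(K_u)$ and $|S|\le k-v(H_u)$, then $D-S$ contains a copy of $H_u$ with $u$ at $\varphi(u)$.
\end{quote}
Assume that it holds for all children of $u$, and put $v=\varphi(u)$.

We first show that if $w$ is a loose child of $u$, then $v$ is not $w$-blocked. Suppose that it is, and put $y=\varphi(w)$.

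\textbf{Case 1.} The edge between $u$ and $w$ is backward.

As $w$ is loose, $v$ is heavy, so $Z_w(v)\subseteq\Lambda(v)$. By (b) and the induction hypothesis, $D-Z_w(v)$ contains a copy of $H_w$ with $w$ at $y$. Adding the edge $vy$ gives a copy of $H_w^+$ which contradicts the choice of $Z_w(v)$.

\textbf{Case 2.} The edge between $u$ and $w$ is forward.

Now $y\in N_w(v)$. The edge $vy$ lies in $T$ and hence not in $E_w$, so $y\in Y_w$. Choose $i$ with $y\in Y_w(v_i)$, using \eqref{eq:list} if $y$ is light. Note that $y\notin Z_w(v_i)$. If $y$ is heavy, then $K_w=\{w\}$. If $y$ is light, then by (a) all other vertices of $K_w$ are mapped outside $\Lambda(y)\supseteq Z_w(v_i)$. Either way, $Z_w(v_i)$ is disjoint from $\varphi(K_w)$, and the induction hypothesis for $w$ contradicts \eqref{eq:block}.

Now fix $S$ and place $u$ at $v$. We embed the trees $H_w$ for the children $w$ of $u$ one by one, beginning with the tied children. For a tied child $w$, let $S'$ consist of $S$, the vertices used so far (including $v$), and the sets $\varphi(K_{w'})$ for the tied children $w'$ which come later. Then
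$$|S'|\le|S|+v(H_u)-v(H_w)\le k-v(H_w).$$
Also, $S'$ is disjoint from $\varphi(K_w)$, by the assumption on $S$, by (a), and because the earlier copies were chosen to avoid $\varphi(K_w)$. So $D-S'$ contains a copy of $H_w$ with $w$ at $\varphi(w)$, and the edge between $v$ and $\varphi(w)$ has the correct direction.

For a loose child $w$, let $Z$ consist of $S$ and the vertices used so far. Again $v\in Z$ and $|Z|\le k-v(H_w)$. Since $v$ is not $w$-blocked, some copy of $H_w^+$ with $u$ at $v$ avoids $Z\setminus\{v\}$, and we add it. At the end we have the required copy of $H_u$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Fix the signature. By Lemma \ref{lem:nofold}, $T$ is a subgraph of $D_0$ with at most $c(H)n$ edges, so there are at most $n^{c(H)n}2^{O(n)}$ choices for it. Fix $T$ as well.

We recover $R$ as follows. Start with $R'=T$. While $R'$ predicts an edge that has not been queried, ask whether the first such edge (in a fixed order) is reversed, and if it is, add it to $R'$. A predicted edge remains predicted as $R'$ grows, and $T$ generates $R$, so the process ends with $R'=R$.

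The number of paths $x_0\dots x_j$ in $R$ with $x_1,\dots,x_j$ light is at most $nL^j$, as one sees by choosing their vertices in reverse order. Hence $R$ predicts $O(nL^{k+1})$ edges, and this bounds the number of queries. At most $kn$ answers are positive, and their positions determine $R$. So there are $L^{O(n)}$ possibilities for $R$. Altogether $G$ has at most $n^{c(H)n}2^{O(n\log\log n)}$ orientations without $H$.
\end{proof}

\subsection{$1$-almost antidirected trees}

In this subsection all implicit constants are absolute. Together with Lemma \ref{lem:components}, the following result implies Theorem \ref{thm:linear}. It is a container theorem in the spirit of \cite{KW,BMS,ST}. The use of a small random set in its proof is reminiscent of Sapozhenko's method \cite{Sap}.

\begin{theorem}\label{thm:containers}
Let $H$ be a $1$-almost antidirected tree on $k\ge2$ vertices and let $G$ be an $n$-vertex graph. There is a family of $k^{O(n)}$ partial orientations of $G$, each leaving at most $14kn$ edges unoriented, such that every $H$-free orientation of $G$ extends one of them.
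\end{theorem}

Let $D$ be an $H$-free orientation of $G$ and take $D_0$ from Lemma \ref{lem:base}. We work in the split graph of $D_0$, whose vertex set we denote by $U$. Thus $|U|=2n$, and an edge $u^+v^-$ is kept if $u\to v$ in $D$ and reversed if $v\to u$ in $D$. Our task is to describe, in one of $k^{O(n)}$ ways, a set of at most $14kn$ edges containing all reversed edges.

\begin{lemma}\label{lem:levels}
Each $x\in U$ can be given a level $\ell(x)\in\{0,\dots,k-1\}$ and a set $Z(x)\subseteq U$ of size at most $2k$ so that the following holds. If $xy$ is kept, $yz$ is reversed and $\ell(y),\ell(z)\ge\ell(x)$, then $y\in Z(x)$ or $z\in Z(x)$.
\end{lemma}

\begin{proof}
Let $U_0=U$. Let $U_{i+1}$ consist of those $x\in U_i$ such that, for every set $Z$ of size at most $2k$, there are $y,z\in U_i\setminus Z$ with $xy$ kept and $yz$ reversed. It suffices to show that $U_k=\emptyset$. Indeed, we can then let $\ell(x)$ be the largest $i$ with $x\in U_i$, and let $Z(x)$ be a set witnessing that $x\notin U_{i+1}$.

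Suppose that $U_k\ne\emptyset$, and let $A,B$ witness that $H$ is $1$-almost antidirected. The edges from $B$ to $A$ form a matching. Its edges and the unmatched vertices partition $V(H)$ into at most $k$ \emph{blocks}. Order them so that each block after the first is joined to the earlier blocks by exactly one edge, which necessarily goes from $A$ to $B$. We embed the $j$th block in $U_{k-j}$, sending $A$ to positive and $B$ to negative copies.

As $U_k\neq\emptyset$, there is a reversed edge inside $U_{k-1}$, in which we embed the first block. For $j>1$, the $j$th block is joined to a vertex already embedded at some $x\in U_{k-j+1}$. Let $Z$ contain both copies of every vertex of $G$ used so far. There are $y,z\in U_{k-j}\setminus Z$ with $xy$ kept and $yz$ reversed. Send the vertex at which the block is attached to $y$, and its other vertex, if there is one, to $z$. This produces a copy of $H$ in $D$, a contradiction.
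\end{proof}

Let $N(y)$ be the set of neighbours $x$ of $y$ with $\ell(x)\le\ell(y)$. Call $x\in N(y)$ a \emph{guard} of $y$ if $xy$ is kept and $y\notin Z(x)$. The number of pairs $(y,x)$ in which $x\in N(y)$ is not a guard of $y$ is at most $2kn+2k\cdot2n=6kn$. By Lemma \ref{lem:levels},
\begin{equation}\label{eq:guard}
\text{if }x\text{ is a guard of }y,\ yz\text{ is reversed and }\ell(z)\ge\ell(x),\text{ then }z\in Z(x).
\end{equation}
We first obtain a cruder description of the reversed edges.

\begin{lemma}\label{lem:crude}
Given $D_0$ and $\ell$, one can specify, in one of $k^{O(n)}$ ways, sets $J(y)\subseteq N(y)$ for $y\in U$ such that $\sum_y|J(y)|\le6k^3n$ and $J(y)$ contains every $z\in N(y)$ for which $yz$ is reversed.
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the number of reversed edges at $x$. Since $\sum_x\rho(x)\le2kn$, there are at most $\binom{2kn+2n}{2n}=k^{O(n)}$ choices for $\rho$. For $y\in U$ and $i\le\ell(y)$, list the neighbours of $y$ of level $i$ in non-increasing order of $\rho$, breaking ties by a fixed order. Let $I(y,i)$ be the shortest initial segment of this list which contains all entries $z$ with $yz$ reversed.

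Suppose that $x\in I(y,i)$ is a guard of $y$, and let $z$ be the last entry of $I(y,i)$. Then $yz$ is reversed and $\rho(z)\le\rho(x)$, while $z\in Z(x)$ by \eqref{eq:guard}. So for a given $x$ there are at most $2k$ choices for $z$, and then at most $\rho(x)$ choices for $y$. It follows that
$$\sum_{y,i}|I(y,i)|\le6kn+2k\sum_x\rho(x)\le6kn+4k^2n\le7k^2n.$$
The at most $2kn$ integers $m(y,i)=\lfloor|I(y,i)|/k^2\rfloor$ therefore have sum at most $7n$, so there are at most $\binom{2kn+7n}{7n}=k^{O(n)}$ choices for them. Form $J(y)$ by taking, for each $i\le \ell(y)$, the first $k^2(m(y,i)+1)$ entries of the corresponding list, or all of it if it is shorter. Then $J(y)$ contains every $I(y,i)$, and $\sum_y|J(y)|\le k^2(7n+2kn)\le6k^3n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:containers}]
Specify $D_0$, $\ell$ and the sets $J(y)$, in one of $k^{O(n)}$ ways. Put $\mathcal J=\{(y,x):x\in J(y)\}$. As $|\mathcal J|\le6k^3n$, there are $k^{O(n)}$ subsets of $\mathcal J$ of size at most $20n$.

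Order each $J(y)$ by non-decreasing level, breaking ties by a fixed order. Let $S$ contain each element of $U$ independently with probability $1/k$. Let $g(y)$ be the first element of $J(y)$ which is a guard of $y$ and lies in $S$, and let $J'(y)$ be the set of elements preceding it. If there is no such element, leave $g(y)$ undefined and put $J'(y)=J(y)$. The expected number of guards of $y$ in $J'(y)$ is at most $\sum_{j\ge1}(1-1/k)^j\le k$. Hence we can fix $S$ so that
$$\sum_y|J'(y)|+k^2|S|\le6kn+2kn+2kn=10kn.$$

Specify $g$, which is a subset of $\mathcal J$ of size at most $2n$. This determines the sets $J'(y)$. Next, for each $x\in S$ and $z\in Z(x)$, record one pair $(y,z)\in\mathcal J$ with $g(y)=x$, if such a pair exists. At most $2k|S|\le20n$ pairs are recorded, and we specify the set of them. This determines $J(y)\cap Z(g(y))$ whenever $g(y)$ is defined: it is the set of $z\in J(y)$ for which some recorded pair $(y',z)$ has $g(y')=g(y)$.

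Every reversed edge can be written as $yz$ with $\ell(z)\le\ell(y)$, and then $z\in J(y)$. If $z\notin J'(y)$, then $g(y)$ is defined and $\ell(z)\ge\ell(g(y))$, so $z\in J(y)\cap Z(g(y))$ by \eqref{eq:guard}. We have therefore specified a set of at most $10kn+2n\cdot2k=14kn$ edges containing all reversed edges. Leave these unoriented, and orient the others as in $D_0$.
\end{proof}

\subsection{Directed paths}

To prove Theorem \ref{thm:path}, we use Theorem \ref{thm:containers} and depth-first search to reduce the problem to graphs with $O(k)$ vertices, where the regularity lemma applies. For a related decomposition of undirected graphs without long paths, see \cite[Lemma 2.1]{BDL}. Passing from a sparse graph to dense pieces is also the strategy behind the hyperstability theorems of Pokrovskiy \cite{Pok} and of Christoph, M\"uyesser and Wigderson \cite{CMW}.

By \emph{depth-first search} in an oriented graph with ordered vertices we mean the following process. We keep a stack, initially empty. In each step we push the first undiscovered out-neighbour of the top vertex, or, if there is none, we remove the top vertex and call it \emph{finished}. When the stack is empty we push the first undiscovered vertex. The stack always forms a directed path, and no edge goes from a finished vertex to an undiscovered one.

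We need two classical tools. The Erd\H os--Gallai theorem \cite{EG} says that a graph with $m$ vertices and $e$ edges has a path with at least $2e/m$ edges. For the second, let $d(X,Y)$ be the number of edges directed from $X$ to $Y$, divided by $|X||Y|$. A pair of disjoint sets $X,Y$ is \emph{$\eps$-regular} if $d(X,Y)$ and $d(Y,X)$ change by at most $\eps$ on passing to any subsets of sizes at least $\eps|X|$ and $\eps|Y|$. The directed regularity lemma \cite{AS} says that for each $\eps>0$ there is $M$ such that every oriented graph with at least $M$ vertices has a partition into $m$ parts, where $1/\eps\le m\le M$, whose sizes differ by at most one and in which all but at most $\eps m^2$ pairs of parts are $\eps$-regular. The counting in the next proof follows the scheme of \cite{AY}.

\begin{lemma}\label{lem:dense}
For every $\eta>0$ there is $N_0$ such that $\log D(N,P_k)\le kN/2+\eta N^2$ for all $N\ge N_0$ and all $k$.
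\end{lemma}

\begin{proof}
We may assume that $k\le N$. Let $\eps$ be small in terms of $\eta$ and let $N$ be large. Apply the regularity lemma to a $P_k$-free orientation $D$ of an $N$-vertex graph $G$. Let $\Gamma$ be the graph on the $m$ parts whose edges are the $\eps$-regular pairs with density at least $2\eps$ in both directions. Put $t=\lfloor N/m\rfloor$ and $s=\lceil\eps(t+1)\rceil\le2\eps t$. Between any two $s$-element subsets of adjacent parts, $D$ has edges in both directions.

We claim that $e(\Gamma)\le mk/(2t-8s)$. We may assume that $e(\Gamma)>0$. By the Erd\H os--Gallai theorem, $\Gamma$ has a path $W_1\dots W_{2h}$ with $h\ge e(\Gamma)/m$. Shrink each $W_j$ to size $t$. For each $i\le h$, run depth-first search on the edges between $W_{2i-1}$ and $W_{2i}$. As in \cite{BKS}, stop when the numbers of finished and of undiscovered vertices are equal, say to $q$. The stack then has $t-q$ vertices on each side. So the number of finished vertices on either side equals the number of undiscovered vertices on the other, and must be less than $s$. Hence $q<2s$, and the stack is a directed path with more than $2t-4s$ vertices.

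The last $2s$ vertices of the $i$th path include $s$ vertices of $W_{2i}$, and the first $2s$ vertices of the next path include $s$ vertices of $W_{2i+1}$. So there is an edge from the former set to the latter. Joining the paths by these edges gives a directed path with at least $h(2t-8s)$ vertices. This number is at most $k$, which proves the claim.

There are $2^{O_\eps(N)}$ ways to choose the partition, the irregular pairs, the graph $\Gamma$ and, for each remaining pair, a direction with density less than $2\eps$. Fix these. The edges having the chosen directions form a set of size at most $2\eps N^2$, which can be picked in $2^{O(\eps\log(1/\eps))N^2}$ ways. There are $O(\eps N^2)$ edges inside parts or in irregular pairs. By the claim, the pairs forming $\Gamma$ contain at most $e(\Gamma)(t+1)^2\le kN/2+O(\eps N^2)$ edges. Allowing both directions for each edge of these last kinds gives the required bound.
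\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Let $\delta>0$ be small in terms of $\eps$, and let $k$ be large. The path $P_k$ is $1$-almost antidirected. By Theorem \ref{thm:containers}, at the cost of a factor $k^{O(n)}$ it is enough to count the $P_k$-free orientations $D$ of an $n$-vertex graph $G$ with at most $14(k+1)n$ edges.

Fix an order on $V(G)$ and run depth-first search on $D$. The edges along which vertices are discovered form a rooted forest, in which each vertex has fewer than $k$ proper ancestors. As $G$ has $O(kn)$ edges, there are $k^{O(n)}$ choices for this forest. Fix one. It determines the order of discovery, because the roots, and the children of each vertex, are discovered in increasing order. If neither end of an edge is an ancestor of the other, then the edge points to the end discovered first. So it remains to orient the edges joining a vertex to one of its ancestors.

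Cut the order of discovery into intervals of length $\lceil k/\delta\rceil$, the last one possibly shorter. For an interval $I$, let $I^+$ consist of $I$ and all ancestors of its vertices. A vertex and its descendants are discovered consecutively, so each element of $I^+\setminus I$ is an ancestor of the first vertex of $I$. Hence $|I^+|\le|I|+k\le3k/\delta$. Since $I^+=I$ for the first interval, we also have $\sum_I|I^+|\le(1+\delta)n$. Each edge still to be oriented lies inside some $I^+$, so there are at most $\prod_ID(|I^+|,P_k)$ ways to complete $D$.

Apply Lemma \ref{lem:dense} with $\eta=\delta^2$, and assume that $k\ge N_0$. For $N\le3k/\delta$ we have $\log D(N,P_k)\le(1/2+3\delta)kN$. This follows from the lemma if $N\ge k$, and from the trivial bound $N^2/2$ otherwise. Therefore
$$\log D(n,P_k)\le(1/2+3\delta)(1+\delta)kn+O(n\log k)\le(1/2+\eps)kn.\qedhere$$
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

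The error term in Theorem \ref{thm:main} is attained by the five-vertex tree $H$ with edges $a\to u$, $b\to u$, $u\to v$ and $w\to v$. We claim that in this case
$$\log D(n,H)=n\log n-n\log\log n+O(n).$$
For the lower bound, split $n$ vertices into sets $X$ and $Y$ with $|Y|=\lfloor n/\log n\rfloor$, take all edges from $X$ to $Y$, and reverse one edge at each vertex of $X$. This gives $|Y|^{n-|Y|}$ orientations, none of which has two adjacent vertices of in-degree at least two. For the upper bound, let $Y$ be the set of vertices of in-degree at least four in an $H$-free orientation. No vertex of in-degree at least two has an out-neighbour in $Y$. So $Y$ is independent, and the edges between any other vertex and $Y$ can be oriented in at most $|Y|+2$ ways. At most $3n$ edges avoid $Y$. Hence $D(n,H)\le2^{4n}\max_y(y+2)^{n-y}$. The maximum occurs at $y=\Theta(n/\log n)$, and the claim follows.

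The linear program in Lemma \ref{lem:LP} is very large. It would be interesting to know whether $c(H)$ can be computed in polynomial time.

For trees, Theorem \ref{thm:containers} gives Theorem \ref{thm:linear} with $C=14+o_k(1)$, and we have not tried to optimise this value. It is shown in \cite{BJS} that out-directed stars require $C\ge1-o_k(1)$. Perhaps they are the worst case.

\begin{question}
Is $D(n,H)\le2^{(1+o_k(1))kn}$ for every $1$-almost antidirected tree $H$ on $k$ vertices?
\end{question}

Finally, Theorem \ref{thm:path} settles only the asymptotic form of the question about paths in \cite{BJS}. Whether $D(n,P_k)\le2^{(k-1)n/2}$ for every $k$ and all large $n$ remains open.

\end{document}
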